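\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Exact Minimizers of the R\'enyi Entropy of Discrete Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least possible R\'enyi entropy of a sum of independent discrete random variables whose min-entropies are bounded below. For every order $\alpha\in(1,\infty]$, we show that the minimum is attained by integer-valued summands of least variance, provided that their total variance is large and their sum is not almost as concentrated as one of its terms. For $\alpha=\infty$ this proves, in that range, a conjecture of Ju\v{s}kevi\v{c}ius that was known only up to a factor $1+o(1)$. In particular, the conjecture holds whenever no summand carries more than a small universal fraction of the variance.
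\end{abstract}

\maketitle

\section{Introduction}

For a discrete real random variable $X$ we write $f_X(x)=\P(X=x)$, and $\|f_X\|_\alpha$ denotes the $\ell^\alpha$ norm of this function. The largest atom is $Q(X)=\|f_X\|_\infty$, and $\hat f_X(t)=\E e^{itX}$. We use $|A|$ for the cardinality of a finite set and for the length of a real interval.

\begin{defn}[R\'enyi entropy]
For $\alpha\in(1,\infty)$,
\[
H_\alpha(X)=\frac1{1-\alpha}\log\sum_x f_X(x)^\alpha,\qquad H_\infty(X)=-\log Q(X).
\]
\end{defn}

How small can the entropy of an independent sum be, given the min-entropies of its terms? For densities on the line the answer is known: the extremal summands are uniform on intervals. This is due to Rogozin \cite{Rog} when $\alpha=\infty$, and follows from rearrangement for other orders \cite{WM}. Madiman, Melbourne and Roberto \cite[Section 4]{MMR} take up the question on the integers, under the constraints $H_\infty(X_i)\ge\log C_i$. By rounding the $C_i$ they obtain the min-entropy power inequality
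\begin{equation}\label{eq:MMR}
Q(X_1+\dots+X_n)^{-2}-1\ \ge\ \frac1{22}\sum_{i=1}^n\big(Q(X_i)^{-2}-1\big).
\end{equation}
We are concerned with the exact minimum, for which there is a natural candidate.

\begin{defn}
For $C>1$, let $Y_C$ have mass $1/C$ at each of $0,1,\dots,\lfloor C\rfloor-1$, and the remaining mass at $\lfloor C\rfloor$. Put $v(C)=\Var Y_C$. Given $C_1,\dots,C_n>1$, let $Y_i$ be independent with the laws of $Y_{C_i}$, and put
\[
v_i=v(C_i),\qquad \sigma^2=v_1+\dots+v_n .
\]
\end{defn}

\begin{conj}[Ju\v{s}kevi\v{c}ius, see {\cite[Conjecture 1.3]{Kur}}]\label{conj}
If the $X_i$ are independent, integer-valued, and $Q(X_i)\le 1/C_i$, then $Q(\sum X_i)\le Q(\sum a_iY_i)$ for some $a\in\{-1,1\}^n$.
\end{conj}

For integer $C_i$ this is a theorem of Lev \cite{Lev}, which builds on the rearrangement inequalities in \cite[Chapter X]{HLP}. Madiman, Wang and Woo \cite{MWW} cover $C_i\in(1,2]\cup\Z$ through Sperner theory. Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK} treat an even number of equal $C_i$. The best signs can depend delicately on the parameters, already for Bernoulli variables \cite{Sin}. The analogous problem for concentration on intervals has different extremizers and was solved in \cite{Jus}. For general $C_i$ the strongest result is due to Kurauskas \cite{Kur}, who proved the conjecture up to a factor $1+o(1)$ as $\sigma\to\infty$.

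The difficulty is the single lighter atom of each summand. When it lies between the other atoms, log-concavity is lost and the Sperner argument does not apply. Moving it may change $Q(\sum X_i)$ by a relative amount as small as $\sigma^{-2}$, or less, which an asymptotic bound cannot detect. Our main theorem has no error term, and holds for every order above one.

\begin{thm}\label{thm:main}
For $\alpha\in(1,\infty]$ and $\varepsilon>0$ there is $\sigma_0=\sigma_0(\alpha,\varepsilon)$ with the following property. Suppose that $\sigma\ge\sigma_0$ and
\begin{equation}\label{eq:hyp}
Q(Y_1+\dots+Y_n)\le(1-\varepsilon)\min_i Q(Y_i).
\end{equation}
Then all independent discrete real random variables with $H_\infty(X_i)\ge\log C_i$ satisfy
\begin{equation}\label{eq:main}
H_\alpha(X_1+\dots+X_n)\ \ge\ \min_{a\in\{-1,1\}^n}H_\alpha(a_1Y_1+\dots+a_nY_n).
\end{equation}
If equality holds and each $X_i$ has the same atom sizes as $Y_i$, then there is $d>0$ such that each $X_i/d$ has the law of a translate of $Y_i$ or $-Y_i$.
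\end{thm}

The threshold $\sigma_0$ does not depend on $n$ or on the $C_i$. Since \eqref{eq:hyp} always holds with $\varepsilon=0$, it only asks that this trivial bound not be nearly sharp. For large $\sigma$ it is automatic if no summand carries more than a fixed fraction $\beta<1/2$ of the variance. We will also deduce that \eqref{eq:main} holds under the sole assumption $\max_iv_i\le c(\alpha)\sigma^2$. For equal constraints $C_i=C$, it holds for every $C$ once $n\ge n_0(\alpha)$, and for every $n\ge3$ once $C\ge C_0(\alpha)$.

We do not settle Conjecture \ref{conj} in full. The cases of bounded $\sigma$, and those in which the trivial bound is asymptotically sharp, remain open. The proof uses compactness, so $\sigma_0$ is not explicit, and it does not cover the Shannon entropy.

The paper is organized as follows. Section \ref{sec:maj} gives an asymptotic majorization, which includes a short proof of the theorem of \cite{Kur}. In Section \ref{sec:near} we show that near-minimizers obey a local limit theorem on a single lattice. In Section \ref{sec:exact} we combine this with the optimality of each summand given the others, to show that the zone in which a minimizer can differ from $\pm Y_i$ shrinks to nothing. This order of argument, and the truncation used in Section \ref{sec:near}, follow Christ's work on the Riesz--Sobolev inequality \cite{Chr1,Chr2}. Section \ref{sec:LO} gives consequences for the Littlewood--Offord problem. Two computations are left to the appendix.

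\section{Majorization}\label{sec:maj}

We write $f_i=f_{X_i}$ and $S=\sum_i X_i$. For a set $J$ of indices, $S_J=\sum_{i\in J}X_i$ and $\sigma_J^2=\sum_{i\in J}v_i$.

\subsection{Extreme points}
Let $\mathcal P_C$ be the set of probability mass functions on $\R$ bounded by $1/C$. Call $f\in\mathcal P_C$ \emph{nearly uniform} if it has $\lfloor C\rfloor$ \emph{full} atoms, of mass $1/C$, and at most one other atom, which we call \emph{light}. The reduction to such laws below is standard, see \cite{MMR}.

Let $\kappa$ be a positive multiple of $f_S^{\alpha-1}$ if $\alpha<\infty$, and of the indicator of one mode of $S$ if $\alpha=\infty$. Set
\[
h_i(x)=\E\,\kappa(S-X_i+x),\qquad x\in\R .
\]

\begin{lem}\label{lem:extreme}
The minimum of $H_\alpha(S)$ over $f_i\in\mathcal P_{C_i}$ is attained by nearly uniform laws. Every nearly uniform minimizer is a limit of such minimizers with rational supports. Every minimizer satisfies
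\begin{equation}\label{eq:opt}
f_i(z)>0\ \text{ and }\ h_i(y)>h_i(z)\quad\Longrightarrow\quad f_i(y)=1/C_i .
\end{equation}
\end{lem}

\begin{proof}
By convexity of the norm, replacing $f_i$ by $g$ does not decrease $\|f_S\|_\alpha$ if $\sum gh_i\ge\sum f_ih_i$, and increases it if this inequality is strict. This gives \eqref{eq:opt}. The function $h_i$ is summable to the power conjugate to $\alpha$, so $\{h_i>t\}$ is finite for $t>0$. Hence $\sum gh_i$ is maximized on $\mathcal P_{C_i}$ by a nearly uniform $g$, and we can make the summands nearly uniform one at a time.

For nearly uniform laws, $H_\alpha(S)$ depends only on which sums of atoms coincide. It therefore takes finitely many values, and the minimum is attained. The coincidences are linear equations with integer coefficients in the positions of the atoms. Rational solutions are dense among all solutions, and further coincidences cannot raise the entropy.
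\end{proof}

From now on the $X_i$ are nearly uniform with rational supports.

Among integer-valued laws in $\mathcal P_C$, the quantity $\E(X-m)^2$ is minimized by filling the integers nearest to $m$, which produces a translate of $\pm Y_C$. Thus all such laws have variance at least $v(C)$. The function $v$ is continuous and nondecreasing, $v(C)\sim C^2/12$ as $C\to\infty$, and $v(C)\le(C^2-1)/2$. So \eqref{eq:MMR} gives
\begin{equation}\label{eq:crude}
Q(S_J)\le 4/\sigma_J .
\end{equation}

\subsection{Three sets}
For finite $A,B,D\subset\R$, let $N(A,B,D)$ count the triples in $A\times B\times D$ with sum zero. Let $\Lambda(\ell_1,\ell_2,\ell_3)$ be the value at $0$ of the convolution of the indicators of three centered intervals of lengths $\ell_1,\ell_2,\ell_3$. If $\ell_3\ge\ell_1+\ell_2$ then $\Lambda=\ell_1\ell_2$. If the triangle inequalities hold, then
\begin{equation}\label{eq:xyz}
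(\ell_1,\ell_2,\ell_3)=(y+z,\,z+x,\,x+y)\ \text{ with }x,y,z\ge0,\qquad \Lambda=xy+yz+zx .
\end{equation}
Define the deficit $\df(A,B,D)=\Lambda(|A|,|B|,|D|)-N(A,B,D)$. The next lemma is a form of the classical argument in \cite[Chapter X]{HLP}.

\begin{lem}\label{lem:sets}
If the cardinalities satisfy \eqref{eq:xyz} with $z\ge1$, then deleting the largest element of one of $A,B$ and the smallest element of the other does not increase the deficit. In all cases $\df(A,B,D)\ge-1/4$.
\end{lem}

\begin{proof}
The deleted pairs of $A\times B$ have distinct sums, so $N$ falls by at most $|D|$, while $\Lambda$ falls by $x+y=|D|$. If a triangle inequality fails, then $N\le\Lambda$ trivially. Otherwise we reduce to $z\in\{0,\frac12\}$, where $N\le|A||B|=\Lambda+z^2$.
\end{proof}

\subsection{Large variance}\label{sec:setting}
We consider sequences of problems with $\sigma\to\infty$ and $C_1\ge C_2\ge\dots\ge C_n$. The index of the sequence is suppressed, and we pass to subsequences freely. We may assume that $C_i/\sigma\to w_i$ for each fixed $i$, with the convention $C_i=0$ for $i>n$. Put
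\[
s^2=1-\frac1{12}\sum_iw_i^2\ge0,\qquad Z=sG+\sum_iw_iU_i ,
\]
where $G$ is standard Gaussian, the $U_i$ are uniform on $[-\frac12,\frac12]$, and all are independent. Let $W$ be the density of $Z$. It is even and log-concave.

A \emph{group} is a set $J$ of indices with $\max_{i\in J}C_i=o(\sigma)$ and $\sigma_J/\sigma\to s'>0$; its \emph{limit} is $s'G$. If $s>0$, discarding a slowly growing number of initial indices leaves a group with limit $sG$. We split it into three groups $J_1,J_2,J_3$ with $\sigma^2_{J_l}/\sigma^2\to s^2/3$. The \emph{blocks} are these three groups, when $s>0$, and the singletons $\{i\}$ with $w_i>0$, whose limits are $w_iU_i$. Thus $Z$ is the independent sum of the limits of the blocks. By the central limit theorem, $\sum a_i(Y_i-\E Y_i)/\sigma$ tends to $Z$ in law for any choice of signs.

For a mass function $f$, let $f^*$ be the even density on $\R$, nonincreasing on $[0,\infty)$, for which the interval $\{f^*>t\}$ has length $|\{\sigma f>t\}|/\sigma$. Put
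\[
T_X(\ell)=\int_{-\ell/2}^{\ell/2}f_X^* ,
\]
which is the mass of the $\ell\sigma$ largest atoms of $X$. Adding an independent summand does not increase $T_X$. If $V$ has an even log-concave density $p$, write $X\prec V$ when $\limsup T_X(\ell)\le\P(|V|\le\ell/2)$ for every $\ell$. By monotonicity this is uniform in $\ell$. It follows that
\begin{equation}\label{eq:test}
\int f_X^*\,\psi\le\int p\,\psi+o(1)
\end{equation}
for uniformly bounded even functions $\psi\ge0$ that are nonincreasing on $[0,\infty)$.

\begin{lem}\label{lem:conv}
Let $X,X'$ be independent with $Q(X),Q(X')=O(1/\sigma)$. If $X\prec V$ and $X'\prec V'$, with $V,V'$ independent, then $X+X'\prec V+V'$.
\end{lem}

\begin{proof}
Let $A_t=\{\sigma f_X>t\}$ and $A'_u=\{\sigma f_{X'}>u\}$, and let $-D$ consist of $\lceil\ell\sigma\rceil$ points at which $f_{X+X'}$ is largest. The layer cake formula gives
\begin{equation}\label{eq:layer}
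T_{X+X'}(\ell)=\int_{-\ell/2}^{\ell/2}f_X^**f_{X'}^*-\frac1{\sigma^2}\iint\df(A_t,A'_u,D)\,dt\,du+o(1),
\end{equation}
where $t,u$ range over a bounded set. By \eqref{eq:test}, used twice, the first integral is at most $\P(|V+V'|\le\ell/2)+o(1)$. Now apply Lemma \ref{lem:sets}.
\end{proof}

The next lemma is close in spirit to the asymptotic Sperner theorems in \cite[Chapter 7]{Eng}. We prove it with Stein kernels of the ranks of the summands.

\begin{lem}\label{lem:group}
If $J$ is a group with limit $s'G$, then $S_J\prec s'G$.
\end{lem}

\begin{proof}
We may assume that $J$ contains all indices, so that $s'=1$. Let $\eta\to0$ so slowly that $C_1^2/\eta=o(\sigma^2)$. Call an atom of $X_i$ \emph{counted} if $C_i<2$ or its mass is at least $\eta/C_i$. Let $R_i$ be the number of counted atoms in $(-\infty,X_i]$, and let $\xi_i=R_i-\E R_i$, so that $|\xi_i|\le C_i$.

If all atoms are counted, then $\Var R_i\ge v_i$. Otherwise $k=\lfloor C_i\rfloor\ge2$ and $C_i-k<\eta$, and
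\[
\Var R_i\ge\frac{k}{C_i}\cdot\frac{k^2-1}{12},\qquad v_i\le\frac{k^2-1}{12}+\frac{\eta(k+1)^2}{4k}.
\]
Hence $\rho^2:=\sum\Var R_i\ge(1-o(1))\sigma^2$.

The quantity $\E[\xi_i\one_{X_i\ge y}]$ is nonnegative for every real $y$. Put $\tau_i(y)=\E[\xi_i\one_{X_i\ge y}]/f_i(y)$ on counted atoms, and $\tau_i=0$ elsewhere. Then $0\le\tau_i\le C_i^2/\eta$; when $C_i<2$ this holds because $\tau_i\le1$. Also $\E\tau_i(X_i)=\E[\xi_iR_i]=\Var R_i$. Conditioning on $S-X_i$, and summing over $i$, gives
\begin{equation}\label{eq:stein}
\E\Big[\one_{S=x}\sum_i\tau_i(X_i)\Big]\le\E\Big[\one_{S\ge x}\sum_i\xi_i\Big].
\end{equation}

Let $\varphi,\Phi$ be the density and distribution function of $G$. Put $I=\varphi\circ\Phi^{-1}$ and $u(x)=\P(S\ge x)$. By the central limit theorem, $\sum\xi_i/\rho$ can be coupled to $G$ with $L^1$ error $o(1)$. So the right side of \eqref{eq:stein} is at most $\rho(I(u(x))+o(1))$, uniformly in $x$.

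For the left side, split the indices into two parts, each carrying at least a third of $\sigma^2$. The sum of the $\tau_i(X_i)$ over one part has variance at most $\rho^2C_1^2/\eta=o(\rho^4)$. Given the variables of that part, the event $S=x$ has probability $O(1/\sigma)$ by \eqref{eq:crude}. So the left side equals $\rho^2(f_S(x)+o(1/\sigma))$. We conclude that $\sigma f_S(x)\le I(u(x))+o(1)$, uniformly in $x$.

Since $Q(S)\to0$, the variable $u(S)$ is asymptotically uniform on $[0,1]$. Thus for $t>0$,
\[
\int(f_S^*-t)_+=\E\Big(1-\frac t{\sigma f_S(S)}\Big)_+\le\int_0^1\Big(1-\frac t{I(u)}\Big)_+du+o(1)=\int(\varphi-t)_++o(1).
\]
Finally, use $T_S(\ell)\le t\ell+\int(f_S^*-t)_+$ with $t=\varphi(\ell/2)$.
\end{proof}

\begin{thm}\label{thm:asym}
We have $S\prec Z$. This remains true if finitely many blocks, but not all of them, are removed from $S$ and their limits are removed from $Z$. Moreover, for any signs,
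\[
\limsup\sigma Q(S)\le W(0)=\lim\sigma Q\Big(\sum a_iY_i\Big).
\]
\end{thm}

\begin{proof}
Clearly $X_i\prec w_iU_i$ when $w_i>0$. Lemmas \ref{lem:conv} and \ref{lem:group} therefore handle any finite sum of blocks. Further summands do not increase $T$, so letting the number of blocks grow proves the first two claims.

If there is only one block, then $\sigma Q(S)\le\sigma/C_1\to W(0)$. Otherwise let $B$ be a block, let $p_B$ be the density of its limit, and let $p$ be the density of the rest of $Z$. By \eqref{eq:test},
\begin{equation}\label{eq:chain}
\sigma Q(S)\le\int f_{S_B}^*f^*_{S-S_B}\le\int f^*_{S_B}\,p+o(1)\le\int p_B\,p+o(1)=W(0)+o(1).
\end{equation}
This applies in particular to $\sum a_iY_i$. That sum is integer-valued, so its convergence in law gives the matching lower bound.
\end{proof}

With Lemma \ref{lem:extreme}, this recovers the theorem of \cite{Kur} and shows that it holds for every choice of signs.

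\section{Near Equality}\label{sec:near}

We keep the setting of Section \ref{sec:setting} and now assume
\begin{equation}\label{eq:nondeg}
s>0\qquad\text{or}\qquad w_1<\sum_{i\ge2}w_i .
\end{equation}
In particular there are at least three blocks. Let $W_i$ be the density of $Z-w_iU_i$. Let $\omega$ be the unit mass at $0$ if $\alpha=\infty$, and the measure $W^{\alpha-1}dx$ if $\alpha<\infty$. Put $K=\omega*W$ and $K_i=\omega*W_i$. These functions are continuous, even and log-concave, and $K_i\to K$ uniformly as $i\to\infty$. The following lemma is proved in the appendix.

\begin{lem}\label{lem:W}
The function $K$ is $C^2$ near $0$, and $K''(0)<0$. If $w_i>0$, then $K_i$ is $C^1$ near $w_i/2$, and $K_i'(w_i/2)<0$. If moreover $s=0$ and $i\ge2$, then the density of $Z-w_1U_1-w_iU_i$ is not constant on $\big(\frac{w_1-w_i}2,\frac{w_1+w_i}2\big)$.
\end{lem}

We use the following special case of a robust form of Freiman's $3k-4$ theorem.

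\begin{thm}[Shao--Xu {\cite[Theorem 1.1]{SX}}]\label{thm:SX}
Let $A,B\subset\Z$ with $|A|=|B|=m\to\infty$. Suppose that all but $o(m^2)$ pairs in $A\times B$ have their sum in a set of at most $2m$ points. Then there are arithmetic progressions $P,P'$ with the same difference such that $|A\triangle P|+|B\triangle P'|=o(m)$.
\end{thm}

Call two sets \emph{close} if their symmetric difference has $o(\sigma)$ points. If a set of size comparable to $\sigma$ is close to a progression of difference $d>0$, then $d$ is eventually unique, and the center is unique up to $o(\sigma d)$.

\begin{lem}\label{lem:inverse}
Let $A,B,D$ be sets of rationals whose sizes, divided by $\sigma$, tend to limits that satisfy the strict triangle inequalities. If $\df(A,B,D)=o(\sigma^2)$, then $A,B,D$ are close to progressions with a common difference $d$, whose centers sum to $o(\sigma d)$.
\end{lem}

\begin{proof}
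After discarding at most one point, the numbers $x,y,z$ in \eqref{eq:xyz} are integers comparable to $\sigma$. Put $m=\min(x,y)$. Apply the deletion of Lemma \ref{lem:sets} to the three pairs of sets until $(x,y,z)=(m,m,0)$. The remaining sets $A',B',D'$ have sizes $m,m,2m$ and deficit $o(m^2)$. By Theorem \ref{thm:SX}, $A'$ and $B'$ are close to progressions with the same difference.

At each step we may choose which end of $A$ loses a point, so $A'$ can be any run of $m$ consecutive elements of $A$. Cover $A$ by boundedly many such runs, with successive runs sharing at least $m/2$ elements. The progressions of two successive runs are close to each other on the overlap. So they have the same difference, and their union is a progression. Hence $A$ is close to a progression. By symmetry so are $B$ and $D$, and the differences agree by the first paragraph.

Let $\sigma d\,b$ be the sum of the three centers. The number of zero-sum triples in the progressions is either zero or $\sigma^2(\chi(b)+o(1))$, where $\chi$ is the convolution of the indicators of three centered intervals with the limiting lengths. By the strict triangle inequalities, $\chi$ has a unique maximum at $0$. Hence $b\to0$.
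\end{proof}

\begin{thm}\label{thm:llt}
Assume \eqref{eq:nondeg} and $\sigma Q(S)\to W(0)$. Along a subsequence, one can divide all the $X_i$ by a number $d>0$, and translate each of them, so that for any mode $t_0$ of $S$,
\begin{equation}\label{eq:llt}
\max_{0\le i\le n}\ \sup_{x\in\R}\ \big|\sigma\,\P(S-X_i=t_0+x)-W_i(x/\sigma)\one_\Z(x)\big|\to0 .
\end{equation}
Here $X_0=0$ and $W_0=W$.
\end{thm}

\begin{proof}
\emph{Step 1: equality for one or two blocks.} Let $B$ be a block or a union of two blocks. Then \eqref{eq:chain} holds, and by assumption it is an asymptotic equality. Write $p=\int\one_{[-\ell/2,\ell/2]}\,\gamma(d\ell)$ with $\gamma$ a finite measure. The functions $T_{S_B}$ are uniformly Lipschitz and satisfy the upper bound of Section \ref{sec:maj}. Therefore
\begin{equation}\label{eq:Teq}
T_{S_B}(\ell)\to\int_{-\ell/2}^{\ell/2}p_B\qquad\text{for every $\ell$ in the support of $\gamma$.}
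\end{equation}
For two blocks and such an $\ell$, formula \eqref{eq:layer} and Lemma \ref{lem:sets} show that, along a subsequence, their level sets satisfy
\begin{equation}\label{eq:ae}
\df(A_t,A'_u,D)=o(\sigma^2)\qquad\text{for almost every }(t,u).
\end{equation}
We use this for countably many pairs and lengths, so one subsequence serves for all.

\emph{Step 2: the blocks lie on one lattice.} We claim that, after division by a common $d$, each block $B$ has a center $b_B$ such that
\begin{equation}\label{eq:l1}
\sum_{x\in\R}\big|f_{S_B}(b_B+x)-\sigma^{-1}p_B(x/\sigma)\one_\Z(x)\big|\to0 .
\end{equation}

Suppose $s=0$, and take the pair $\{1\},\{i\}$. By Lemma \ref{lem:W}, the support of $\gamma$ contains some $\ell\in(w_1-w_i,w_1+w_i)$. Up to one point, the nonempty level sets are the supports of $X_1$ and $X_i$. So \eqref{eq:ae} and Lemma \ref{lem:inverse} give the claim.

Suppose $s>0$. Now $p$ always has a Gaussian factor, so $\gamma$ has full support. By \eqref{eq:Teq} and the concavity of $T$, we get $f^*_{S_B}\to p_B$ almost everywhere for each block. Hence $|A_t|/\sigma\to|\{p_B>t\}|$ for almost every $t$.

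Pair $B$ with a different block $B'$ that is a group, and let $\ell$ be a large integer. Choose $u$ so that \eqref{eq:ae} holds for almost every $t$, and so that the length of $\{p_{B'}>u\}$ is within $1/\ell$ of $\ell$. Lemma \ref{lem:inverse} then applies for almost every $t$ with $1/\ell<|\{p_B>t\}|<\ell$. It shows that $A_t$ is close to a progression whose difference and center are determined by $A'_u$ and $D$, and so do not depend on $t$. These ranges of $t$ increase with $\ell$. Thus almost all level sets of $B$ share one difference and one center, and integration in $t$ gives \eqref{eq:l1}. Doing this first for $(B,B')=(J_1,J_2)$, and then for every other block with $B'=J_1$, shows that $d$ is common to all blocks.

\emph{Step 3: the whole sum.} Let $j$ be any sequence of indices. Along a subsequence, either $j$ is constant with $w_j>0$, or $C_j=o(\sigma)$. In the second case we choose the groups so that they avoid $j$.

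Let $S'$ be the sum of the $S_B-b_B$ over the groups and the first $r$ singleton blocks. If there are finitely many singleton blocks we take them all. Otherwise we let $r\to\infty$ so slowly that the errors in \eqref{eq:l1} have sum $o(1)$, and that $r<j$ in the second case. Then $\P(S'\in\Z)\to1$ and $S'/\sigma\to Z$ in law. By \eqref{eq:l1} and \eqref{eq:crude}, the rescaled mass function of a sum of two blocks converges uniformly. Convolving with the other blocks gives
\[
\sup_x|\sigma f_{S'}(x)-W(x/\sigma)\one_\Z(x)|\to0 .
\]
In the first case, the same holds with the block $\{j\}$ omitted and $W_j$ in place of $W$.

The remainder $R=S-S'-t_0$ is independent of $S'$, and
\[
W(0)+o(1)=\sigma f_S(t_0)=\E\big[W(R/\sigma)\one_\Z(R)\big]+o(1).
\]
Since $W$ has a unique maximum, $\P(R\in\Z)\to1$ and $R/\sigma\to0$ in probability. This proves the estimate in \eqref{eq:llt} for $i=0$. In the first case it also proves it for $i=j$, once $X_j$ is suitably translated. In the second case $X_j$ is a summand of $R$. Conditioning on a suitable value $y$ of $X_j$ shows that $R-X_j+y$ has the same two properties, and again the estimate follows for $i=j$.

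Translating $X_j$ moves $t_0$ with it, so it affects only the term $i=j$ of \eqref{eq:llt}. Also $d$ does not depend on $j$, because the set $\{\sigma f_S>W(0)/2\}$, before division, is close to a progression of difference $d$. As the sequence $j$ was arbitrary, the convergence is uniform in $i$.
\end{proof}

\section{Exact Minimizers}\label{sec:exact}

We now prove Theorem \ref{thm:main}. By Lemma \ref{lem:extreme}, it is enough to show that every nearly uniform minimizer with rational supports has the stated form. Suppose this fails along a sequence of problems that satisfy \eqref{eq:hyp}, with $\sigma\to\infty$. Below, $c$ denotes positive constants that do not change along the sequence, and $\nabla g(x)=g(x+1)-g(x)$.

\subsection{Localization}
By \eqref{eq:hyp} and Theorem \ref{thm:asym}, $w_1W(0)\le1-\varepsilon$. If $w_1>0$, the left side equals $\P(|Z-w_1U_1|\le w_1/2)$. So \eqref{eq:nondeg} holds.

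Next we check that $\sigma Q(S)\to W(0)$. For $\alpha=\infty$ this follows from minimality and Theorem \ref{thm:asym}. For $\alpha<\infty$ put $F=f_S^*$. Comparison with $\sum Y_i$, and weak lower semicontinuity of the $L^\alpha$ norm, give $\int F^\alpha\ge\int W^\alpha-o(1)$. By \eqref{eq:test}, $\int F^\alpha\le\int WF^{\alpha-1}+o(1)$. Hence
\[
\int\big(W^\alpha-\alpha WF^{\alpha-1}+(\alpha-1)F^\alpha\big)\le o(1).
\]
The integrand is nonnegative and vanishes only where $F=W$. So $F\to W$ locally in measure, which with Theorem \ref{thm:asym} gives the claim.

We may therefore assume \eqref{eq:llt}. Take $\kappa=(\sigma f_S)^{\alpha-1}$ if $\alpha<\infty$, and $\kappa=\sigma\one_{\{t_0\}}$ if $\alpha=\infty$. Then
\[
\max_i\sup_{x\in\R}|h_i(x)-K_i(x/\sigma)\one_\Z(x)|\to0 .
\]
Call a sequence of indices $j$ \emph{large} if it is constant with $w_j>0$, and \emph{small} if $C_j=o(\sigma)$. Every sequence has a large or a small subsequence. By \eqref{eq:opt}, $X_j$ occupies the largest values of $h_j$. Lemma \ref{lem:W} thus shows that eventually all the $X_i$ are integer-valued, and that:
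\begin{itemize}
\item if $j$ is small, then $|X_j|\le o(\sigma)$;
\item if $j$ is large, then $|X_j|\le w_j\sigma/2+o(\sigma)$, and every integer $x$ with $|x|\le w_j\sigma/2-o(\sigma)$ is a full atom of $X_j$.
\end{itemize}

So the summands are uniformly $O(\sigma)$, and $(S-t_0)/\sigma\to Z$ in law by \eqref{eq:llt}. Then $\Var S=O(\sigma^2)$, since otherwise the central limit theorem would contradict tightness. By Bernstein's inequality and tightness, every moment of $(S-t_0)/\sigma$ is bounded. Since $\Var Z=1$, we get
\begin{equation}\label{eq:var}
\sum_i(\Var X_i-v_i)=o(\sigma^2),
\end{equation}
and each term is nonnegative.

Put $\nu(x)=\kappa(-x)/\sigma$, and for a set $J$ of indices put $\mu_J=\nu*f_{S-S_J}$. Thus $h_j(-x)=\sigma\mu_{\{j\}}(x)$. If $J$ consists of boundedly many large or small indices, then after the scaling $x\mapsto x/\sigma$,
\begin{equation}\label{eq:weak}
\mu_J\ \longrightarrow\ \omega*\operatorname{law}\Big(Z-\sum_{i\in J\text{ large}}w_iU_i\Big)\quad\text{weakly.}
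\end{equation}
Indeed, $(S-S_J-t_0)/\sigma$ is tight, and division of characteristic functions identifies its limit. For $\alpha<\infty$, the recentered and rescaled $\nu$ tends to $\omega$ on compact sets by \eqref{eq:llt}. Its mass on $l\le|x|<l+1$ is $O\big(\P(|S-t_0|\ge l\sigma)^{\min(1,\alpha-1)}\big)$, by Jensen's inequality and \eqref{eq:crude}. So it is tight by the moment bounds.

Let $x_i$ and $z_i$ be the least and greatest atoms of $X_i$. Let $\delta_i$ be the least positive integer such that every integer in $[x_i+\delta_i,z_i-\delta_i]$ is a full atom. Then $\delta_i=1$ exactly when $X_i$ is a translate of $\pm Y_i$. To reach a contradiction, it suffices to show that eventually $\delta_j=1$ for every large or small $j$. By \eqref{eq:opt} and the description of the supports above, this follows from two statements.
\begin{itemize}
\item[(L)] If $j$ is large, then $h_j$ is strictly decreasing on the integers within $o(\sigma)$ of $w_j\sigma/2$, and strictly increasing on those within $o(\sigma)$ of $-w_j\sigma/2$.
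\item[(S)] If $j$ is small, then $h_j$ is strictly concave on the integers of size $o(\sigma)$.
\end{itemize}
These need smoothness at the scale of the lattice. In each of two cases, we first obtain it for a few summands, which then supply it to all the others.

\subsection{No Gaussian part}
Let $s=0$. Then the indices $1,2,3$ are large, and $\delta:=\max(\delta_1,\delta_2,\delta_3)=o(\sigma)$. Put $\mu=\mu_{\{1,2,3\}}$. Its limit in \eqref{eq:weak} either has a density or is the unit mass at $0$. In the second case $w_4=0$, and $w_1,w_2,w_3$ satisfy the strict triangle inequalities. In both cases
\begin{equation}\label{eq:noatom}
\text{the limit of $\mu$ has no atom at any of the points }\tfrac12(\pm w_1\pm w_2\pm w_3).
\end{equation}

For $i\le3$ write $f_i=g_i+e_i$, where $g_i=1/C_i$ on the integers of $[x_i+\delta,z_i-\delta]$ and $g_i=0$ elsewhere. Then $0\le e_i\le1/C_i$, and $e_i$ is supported on at most $2\delta$ points near $\pm w_i\sigma/2$. For $\{i,j,l\}=\{1,2,3\}$,
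\[
\sigma^{-1}h_i(-\,\cdot\,)=g_j*g_l*\mu+(e_j*g_l*\mu+e_l*g_j*\mu)+e_j*e_l*\mu .
\]
We examine this on an interval $E$ of integers within $o(\sigma)$ of one of the points $\pm w_i\sigma/2$.

By \eqref{eq:weak} and \eqref{eq:noatom}, $\sigma(g_l*\mu)(y)$ converges to its continuous counterpart whenever $y/\sigma$ tends to one of the points $\frac12(\pm w_i\pm w_j)$. Since $\nabla g_j$ consists of two point masses $\pm1/C_j$, it follows that
\[
\sigma^2\nabla(g_j*g_l*\mu)(x)=K_i'(x/\sigma)+o(1)\qquad\text{on }E.
\]
It also follows that $e_j*g_l*\mu$ oscillates on $E$ by at most $\|e_j\|_1\,o(1/\sigma)=o(\delta/\sigma^2)$. The same holds for $e_l*g_j*\mu$. Finally, $e_j*e_l$ is $O(\delta/\sigma^2)$ and is supported within $o(\sigma)$ of the points $\frac\sigma2(\pm w_j\pm w_l)$. So $e_j*e_l*\mu=o(\delta/\sigma^2)$ on $E$, by \eqref{eq:noatom}.

By Lemma \ref{lem:W}, every integer $y\in[z_i-\delta,z_i]$ therefore satisfies
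\[
\sigma\big(h_i(y)-h_i(z_i)\big)\ge c\,(z_i-y)-o(\delta).
\]
By \eqref{eq:opt}, such a $y$ is a full atom when $z_i-y\ge\delta/2$. The same argument applies at $x_i$. Hence $\delta_i\le\lceil\delta/2\rceil$ for $i=1,2,3$, which forces $\delta=1$.

Now for $i\le3$, the function $\nabla f_i$ consists of a positive mass $1/C_i$ near $-w_i\sigma/2$ and a negative mass of the same size near $w_i\sigma/2$. Let $j>3$ be large. Then $\sigma f_2*f_3*\mu_{\{1,2,3,j\}}$, rescaled, converges uniformly to a continuous function. Convolving with $\nabla f_1$ gives $\sigma\nabla h_j(x)=K_j'(x/\sigma)+o(1)$, and (L) follows.

Let $j$ be small. By \eqref{eq:noatom}, $\sigma(f_3*\mu_{\{1,2,3,j\}})(y)$ converges whenever $y/\sigma$ tends to one of the points $\frac12(\pm w_1\pm w_2)$. Convolving with $\nabla f_1*\nabla f_2$ gives $\sigma^2\nabla^2h_j(x)\to K''(0)<0$ for $x=o(\sigma)$. This is (S), and the case $s=0$ is complete.

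\subsection{A Gaussian part}
Let $s>0$. We need a bound on characteristic functions, proved in the appendix.

\begin{lem}\label{lem:char}
There is a universal $c>0$ such that the following holds. If $X$ is integer-valued, nearly uniform in $\mathcal P_C$, and $\Var X\le2v(C)$, then for $|t|\le\pi$,
\[
|\hat f_X(t)|\le\exp\big(-c\,v(C)\min(t^2,C^{-2})\big).
\]
\end{lem}

Call $i\in J_1\cup J_2\cup J_3$ \emph{regular} if $\Var X_i\le2v_i$. By \eqref{eq:var}, the $v_i$ of the regular indices sum to $(s^2+o(1))\sigma^2$. Sort these indices into classes $k\le C_i<2k$, where $k=1,2,4,\dots$. Only values $k=o(\sigma)$ occur, so the classes in which $\sum v_i<k\sigma$ contribute $o(\sigma^2)$ in total. Fix the largest $k$ whose class has $\sum v_i\ge k\sigma$, and put $L=\sigma/k\to\infty$. This class has at least $L/2$ members. We select five of them and call them the \emph{core}.

The regular indices with $C_i<2k$ still contribute $(s^2+o(1))\sigma^2$. So for any $j$, Lemma \ref{lem:char} gives
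\begin{equation}\label{eq:gauss}
\prod_{i\ne j,\ i\notin\text{core}}|\hat f_i(t)|\le\exp\big(-c\min(\sigma^2t^2,L^2)\big),\qquad|t|\le\pi .
\end{equation}
Put $\delta=\min(k,\max_{i\in\text{core}}\delta_i)$. Summing a geometric series over the full atoms in $[x_i+\delta,z_i-\delta]$ gives
\begin{equation}\label{eq:core}
|\hat f_i(t)|\le\frac{\pi}{k|t|}+\frac{2\delta}k\qquad\text{for $i$ in the core}.
\end{equation}
(When $\delta=k$ this bound is trivial.)

Let $j$ be large or small. At least four core indices differ from $j$. On the integers,
\[
h_j(-x)=\frac\sigma{2\pi}\int_{-\pi}^{\pi}\hat\nu(t)\prod_{l\ne j}\hat f_l(t)\,e^{-itx}\,dt ,\qquad \hat\nu=O(1).
\]
Write $h_j=h_j^{0}+h_j^{1}$, where $h_j^0$ comes from $|t|\le1/\delta$ and $h_j^1$ from the rest.

For $|t|\ge1/\delta\ge1/k$ we use \eqref{eq:gauss}, bound two core factors by \eqref{eq:core}, and integrate two more by Cauchy--Schwarz and Parseval. This gives
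\begin{equation}\label{eq:high}
\|h_j^1\|_\infty=O\big(\sigma e^{-cL^2}\delta^2k^{-3}\big)=O\big(L^3e^{-cL^2}\big)\frac{\delta^2}{\sigma^2}=o\Big(\frac{\delta^2}{\sigma^2}\Big).
\end{equation}

Now consider $\sigma^m\nabla^mh_j^0$ for $m=1,2$. On $1/k\le|t|\le1/\delta$, each core factor is $O(1/(k|t|))$. So this range contributes
\[
O\Big(\sigma^{m+1}e^{-cL^2}\int_{1/k}^\infty t^m(kt)^{-4}\,dt\Big)=O\big(L^{m+1}e^{-cL^2}\big)=o(1).
\]
On $|t|\le1/k$ substitute $t=u/\sigma$. Dominated convergence applies, by \eqref{eq:gauss} and \eqref{eq:weak}. Hence, uniformly in $x\in\Z$,
\begin{equation}\label{eq:low}
\sigma^m\nabla^mh_j^0(x)=K_j^{(m)}(x/\sigma)+o(1),
\end{equation}
where $K_j$ is replaced by $K$ if $j$ is small.

Take $j$ in the core. It is small, so \eqref{eq:high}, \eqref{eq:low} and $K''(0)<0$ give, for integers $x_j<y<z_j$,
\[
\sigma^2\big(h_j(y)-\min\{h_j(x_j),h_j(z_j)\}\big)\ge c\,(y-x_j)(z_j-y)-o(\delta^2).
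\]
By \eqref{eq:opt}, $y$ is a full atom when its distance from both ends is at least $\delta/2$. Hence $\delta_j\le\lceil\delta/2\rceil$ throughout the core, which forces $\delta=1$.

Now \eqref{eq:high} reads $\|h_j^1\|_\infty=o(\sigma^{-2})$ for every $j$, so \eqref{eq:low} holds for $h_j$ itself. By Lemma \ref{lem:W}, (L) and (S) follow. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Littlewood--Offord Problem}\label{sec:LO}

We first replace \eqref{eq:hyp} by conditions on the variances alone.

\begin{cor}\label{cor:feller}
Let $\alpha\in(1,\infty]$. For suitable positive constants $\sigma_1,c,n_0,C_0$, inequality \eqref{eq:main} holds in each of the following cases.
\begin{enumerate}
\item $\max_iv_i\le\beta\sigma^2$ for some $\beta<1/2$, and $\sigma\ge\sigma_1(\alpha,\beta)$.
\item $\max_iv_i\le c(\alpha)\sigma^2$.
\item All $C_i$ equal $C$, and either $n\ge n_0(\alpha)$, or $n\ge3$ and $C\ge C_0(\alpha)$.
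\end{enumerate}
In particular, Conjecture \ref{conj} is true in these cases.
\end{cor}

\begin{proof}
(1) It suffices to show that \eqref{eq:hyp} holds with some $\varepsilon(\beta)>0$ once $\sigma$ is large. If not, Theorem \ref{thm:asym} yields a limit with $w_1W(0)=1$. Then $s=0$ and $\sum_{i\ge2}w_i\le w_1$. So $12=\sum w_i^2\le2w_1^2$, and $v_1/\sigma^2\to w_1^2/12\ge1/2$, a contradiction.

(2) If some $C_i>2$, then $v_i\ge1/4$ and $\sigma^2\ge1/(4c)$. So (1) applies with $\beta=1/3$ when $c$ is small. If all $C_i\le2$, Lemma \ref{lem:extreme} reduces the claim to integer-valued variables with two atoms. By \cite[Theorem 1.4]{MWW}, moving the two atoms of each variable to $0$ and $1$, in the same order, does not increase $H_\alpha(S)$. The resulting variables are translates of $\pm Y_i$.

(3) This follows from (2), and from (1) with $\beta=1/3$.
\end{proof}

Nonzero weights do not change $Q(X_i)$. So Theorem \ref{thm:main} and Corollary \ref{cor:feller} also give the optimal lower bound for $H_\alpha(\sum u_iX_i)$ over all $u_i\ne0$ and all admissible laws. This is the entropic Littlewood--Offord problem, studied for Bernoulli summands in \cite{MMR}. We also obtain the optimal bound for the probability of hitting a finite set.

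\begin{cor}
Let $m\ge\max_iC_i$ be an integer and let $\sigma\ge\sigma_0(\infty,\varepsilon)$. Suppose that $\sum Y_i$ gives mass at most $1-\varepsilon$ to any $m$ consecutive integers. Then for independent discrete $X_i$ with $Q(X_i)\le1/C_i$, nonzero reals $u_i$, and any set $A$ of $m$ reals,
\[
\P\Big(\sum u_iX_i\in A\Big)\le\max_{a\in\{-1,1\}^n}\ \max_{b\in\Z}\ \P\Big(b<\sum a_iY_i\le b+m\Big).
\]
\end{cor}

\begin{proof}
Adjoin an independent variable uniform on $-A$, with $C_{n+1}=m$. The enlarged family satisfies \eqref{eq:hyp}. Apply Theorem \ref{thm:main} with $\alpha=\infty$, and multiply the resulting bound on the largest atom by $m$.
\end{proof}

\appendix
\section*{Supplemental material}

\begin{proof}[Proof of Lemma \ref{lem:W}]
First let $\alpha=\infty$, so that $K=W$. If $s>0$, then $W$ and the $W_i$ are smooth. Moreover $W$ is a Gaussian density, or a mixture of convolutions of one with centered uniform densities. Each of these has a negative second derivative at $0$, so $W''(0)<0$.

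Let $s=0$ and $w_i>0$. If $w_4>0$, then $W_i$ has three uniform factors and is $C^1$. If $w_4=0$, then $W_i$ is a trapezoid, whose corners avoid $w_i/2$ by the strict triangle inequalities. For $i\ge2$, let $p_i$ be the density of $Z-w_1U_1-w_iU_i$. By the same two cases, $p_i$ is continuous at $\frac12(w_1\pm w_i)$. So $W$ is $C^2$ near $0$, and
\[
W''(0)=-\frac2{w_1w_i}\Big(p_i\big(\tfrac{w_1-w_i}2\big)-p_i\big(\tfrac{w_1+w_i}2\big)\Big).
\]
Thus the last assertion of the lemma follows from $W''(0)<0$, and it suffices to check this with $i=2$.

By \eqref{eq:nondeg}, $p_2(\frac{w_1-w_2}2)>0$. If $W''(0)=0$, log-concavity therefore makes $p_2$ constant on $(-b,b)$, where $b=\frac12(w_1+w_2)\ge w_3$. Suppose that the density of $\sum_{l\ge j}w_lU_l$ is constant on $(-b,b)$ for some $j\ge3$. Since $b>w_j/2$, the sum over $l>j$ is not zero. Its density $q$ satisfies $q(x+w_j/2)=q(x-w_j/2)$ for almost every $|x|<b$. Being even and unimodal, $q$ is also constant on $(-b,b)$. By induction this holds for every tail of the series. That is impossible, because the tails tend to $0$ in probability.

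Now let $\alpha<\infty$. The functions $W'$ and $W_i$ are Lipschitz, and $W^{\alpha-1}$ is integrable. So $K$ is $C^2$ and $K_i$ is $C^1$. Integration by parts gives $K''(0)=-\int W'\,d(W^{\alpha-1})<0$.

In all cases, differentiating $w_iK'(x)=K_i(x+w_i/2)-K_i(x-w_i/2)$ at $0$ gives $K_i'(w_i/2)=w_iK''(0)/2<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:char}]
If $C\le2$, then $X$ has two atoms, and the variance bound makes them adjacent. Then $|\hat f_X(t)|^2=1-2v(C)(1-\cos t)$, and the claim follows.

Let $C>2$ and $0<t\le\pi$. It suffices to prove $1-|\hat f_X(t)|\ge c\min(C^2t^2,1)$. Choose $x_0$ so that $1-|\hat f_X(t)|=\E[1-\cos t(X-x_0)]$. For a small universal $\eta>0$, put $b=\eta\min(C,1/t)$. Let $E$ be the set of integers within distance $b$ of $x_0+(2\pi/t)\Z$. Off $E$ the integrand is at least $2(bt)^2/\pi^2$. So it is enough to show that $\P(X\in E)\le1-\eta$.

Suppose $b\ge1/2$. An interval of length $4C$ contains at most $4b(Ct+2)\le12\eta C$ points of $E$. Since $\Var X\le C^2$, Chebyshev's inequality gives $\P(X\in E)\le\frac14+12\eta\le1-\eta$.

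Suppose $b<1/2$. Then $E$ contains no two consecutive integers. If $\P(X\in E)>1-\eta$, the law of $X$ given $X\in E$ lies in $\mathcal P_{(1-\eta)C}$, and its atoms are at least $2$ apart. Its variance is then at least four times that of its rank. Hence
\[
\Var X\ge4(1-\eta)\,v\big((1-\eta)C\big)>2v(C).
\]
The last inequality holds for small $\eta$, uniformly in $C\ge2$, because $v$ is positive, continuous and asymptotic to $C^2/12$. This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chr1} M. Christ, Near equality in the Riesz--Sobolev inequality, \emph{Acta Math. Sin. (Engl. Ser.)} 35 (2019).

\bibitem{Chr2} M. Christ, A sharpened Riesz--Sobolev inequality, arXiv:1706.02007.

\bibitem{Eng} K. Engel, \emph{Sperner Theory}, Cambridge University Press, 1997.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

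\bibitem{Jus} T. Ju\v{s}kevi\v{c}ius, The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of Leader--Radcliffe, arXiv:2201.09861.

\bibitem{JK} T. Ju\v{s}kevi\v{c}ius and V. Kurauskas, On the Littlewood--Offord problem for arbitrary distributions, \emph{Random Structures Algorithms} 58 (2021).

\bibitem{Kur} V. Kurauskas, An asymptotically optimal bound for the concentration function of a sum of independent integer random variables, arXiv:2603.11043.

\bibitem{Lev} V. F. Lev, On the number of solutions of a linear equation over finite sets, \emph{J. Combin. Theory Ser. A} 83 (1998).

\bibitem{MMR} M. Madiman, J. Melbourne and C. Roberto, Bernoulli sums and R\'enyi entropy inequalities, arXiv:2103.00896.

\bibitem{MWW} M. Madiman, L. Wang and J. O. Woo, Majorization and R\'enyi entropy inequalities via Sperner theory, \emph{Discrete Math.} 342 (2019); arXiv:1712.00913.

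\bibitem{Rog} B. A. Rogozin, An estimate for the maximum of the convolution of bounded densities, \emph{Theory Probab. Appl.} 32 (1987).

\bibitem{SX} X. Shao and M. W. Xu, A robust version of Freiman's $3k-4$ theorem and applications, \emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019); arXiv:1711.11060.

\bibitem{Sin} M. Singhal, Erd\H{o}s--Littlewood--Offord problem with arbitrary probabilities, \emph{Discrete Math.} 345 (2022).

\bibitem{WM} L. Wang and M. Madiman, Beyond the entropy power inequality, via rearrangements, \emph{IEEE Trans. Inform. Theory} 60 (2014).

\end{thebibliography}

\end{document}
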